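# If a machine did it, it is rational or transcendental ($p$-adically, for every $p$)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a $p$-adic continued fraction whose partial quotients form an automatic word, not ultimately periodic, is rational or transcendental. This holds for every prime and every floor function, with no condition on the size of the partial quotients. The same conclusion holds for quasi-uniformly morphic words and for words of low complexity with tame powers. For these words, this removes the size hypothesis and the quadratic alternative from a theorem of Capuano, Checcoli, Mula and Terracini. We also show that their hypothesis cannot be removed for general ♠ and ♣ words. The proof replaces the Subspace Theorem by Mahler's method and the Hodge index theorem.

## 1. Introduction

Continued fractions turn numbers into words. The word of an algebraic irrational number is expected to be either ultimately periodic or without any simple structure.

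Let $p$ be a prime. A *$p$-adic floor function* is a map $s:\mathbb Q_p\to\mathbb Z[1/p]$ that is constant on the cosets of $p\mathbb Z_p$ and satisfies $s(0)=0$ and $|x-s(x)|_p<1$. Iterating $x\mapsto 1/(x-s(x))$ gives an expansion $\alpha=[0,a_1,a_2,\dots]_s$ of each $\alpha\in p\mathbb Z_p$. We consider only infinite expansions. We write $\mathbf a=a_1a_2\cdots$, and $A_n/B_n$ for the convergents. The number of factors of length $n$ of $\mathbf a$ is $p_{\mathbf a}(n)$. A word is *aperiodic* if it is not ultimately periodic.

**Question 1.1.** Can an algebraic irrational number have an aperiodic expansion of low complexity, for instance one produced by a finite automaton?

Over the reals the answer is no. Bugeaud [Bu] proved that $p_{\mathbf a}(n)/n\to\infty$ for every real algebraic number of degree at least $3$. His work singles out two properties. An aperiodic word has *property ♠* (resp. *♣*) *with constant $c$* if it has prefixes $WUVU$ (resp. $WUV\widetilde U$, where $\widetilde U$ is the mirror image of $U$) with $|U|$ arbitrarily large and $|V|,|W|\le c|U|$. Every aperiodic word with $\liminf p_{\mathbf a}(n)/n<\infty$ has property ♠.

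After work of Ooto [Oo] and of Longhi, Murru and Saettone [LMS] on the floor functions of Ruban and Browkin, Capuano, Checcoli, Mula and Terracini obtained the following $p$-adic statement.

**Theorem 1.2** ([CCMT, Theorem 1.4]). *Let $p$ be odd and let $\mathbf a$ have property ♠ or ♣ with constant $c$. Suppose that, for every $n$:*

1. *$\max(|A_n|_\infty,|B_n|_\infty)\le C_\infty^n$ and $|B_n|_p\le C_p^n$;*
2. *$|a_n|_p\ge p^k$, where $k$ is explicit in terms of $p$, $c$ and $C_\infty$.*

*Then $\alpha$ is rational, quadratic or transcendental.*

Condition (1) always holds on a finite alphabet, but condition (2) is restrictive. For a two-letter word with $p_{\mathbf a}(n)\le Cn$, the criterion derived in [CCMT, Corollary 4.6] is $(1+\max|a_n|_\infty)^{18C+8}<p$. Automatic words on $\{n/p,m/p\}$ are covered for large $p$ [CCMT, Corollary 1.6]. The later criterion of Kalitzin and Murru [KM] for palindromic words also limits the archimedean growth, to a rate below $p^{1/4}$.

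Our main result has no condition of this kind. The terms it uses are defined in Section 2.

**Theorem 1.3.** *Let $p$ be any prime and $s$ any $p$-adic floor function. Let $\alpha=[0,a_1,a_2,\dots]_s$ with $\mathbf a$ aperiodic. Suppose that one of the following holds:*

- *(a) $\mathbf a$ is automatic or, more generally, quasi-uniformly morphic;*
- *(b) $\liminf p_{\mathbf a}(n)/n<\infty$ and $\mathbf a$ has tame powers.*

*Then $\alpha$ is rational or transcendental.*

In (a) the word need not be recurrent, and its letters need not have frequencies. The powers are tame if $\mathbf a$ does not contain arbitrarily high powers. Sturmian words, Arnoux–Rauzy words and codings of regular interval exchanges also satisfy (b). The exclusion of quadratic numbers is not formal, because Lagrange's theorem can fail $p$-adically.

**Corollary 1.4.** *Let $s$ be Ruban's floor function, or Browkin's with $p$ odd. Then every aperiodic word satisfying (a) or (b) gives a transcendental number. In particular, every aperiodic automatic word does.*

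Some restriction on the word is unavoidable. Condition (2) cannot be deleted from Theorem 1.2, and $k$ cannot be made independent of the growth rates.

**Proposition 1.5.** *Let $c>0$, $k\ge1$ and $0<|\alpha|_p\le p^{-k}$. There is a floor function for which the word of $\alpha$ has both properties ♠ and ♣ with constant $c$, satisfies condition (1) for some $C_\infty,C_p$, and has $|a_n|_p\ge p^k$ for all $n$.*

Theorem 1.3 falls short of the exact analogue of Bugeaud's complexity theorem, because (b) assumes tame powers. We have not removed this assumption. We also do not know whether the rational alternative occurs for some floor function.

The archimedean growth enters Theorem 1.2 through the Subspace Theorem, which we do not use. Suppose that $\alpha$ is algebraic, and regard the matrices of long blocks of $\mathbf a$ as rational points of a variety $X$. A dimension count shows that the continued fraction is identically equal to $\alpha$ near a divisor at infinity of $X$. In case (b), this forces $\mathbf a$ to be morphic. In case (a), each primitive component of the morphism gives a nef class of square zero on $X$. We remove components by passing to generic fibres until these classes are proportional. The Hodge index theorem then leads to a contradiction.

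The dimension count is a form of Mahler's method; see [AF] for that method and automatic numbers in algebraic bases. Using the Hodge index theorem on all models at once is an idea from algebraic dynamics [BFJ, DF, Ab]. Lemma 3.2 is a non-archimedean version of uniformity results of Lenz [Le1, Le2].

Sections 2 and 3 collect facts on words and matrices. Section 4 splits Theorem 1.3 into two statements and proves Corollary 1.4 and Proposition 1.5. Section 5 contains the dimension count. The two statements are proved in Sections 6 and 7.

## 2. Some facts on words

### 2.1. Morphic words

Let $\mathcal B$ be a finite alphabet, and let $|W|_b$ be the number of occurrences of $b$ in $W$. A morphism $\tau:\mathcal B^*\to\mathcal B^*$ is *quasi-uniform* if there is $\beta>1$ such that $|\tau^k(b)|\asymp\beta^k$ for every letter $b$. A word is *quasi-uniformly morphic* if it equals $\sigma(\omega)$, where $\sigma$ is a non-erasing morphism and $\omega=\omega_0\omega_1\cdots$ is a fixed point of such a $\tau$. We always assume that all letters occur in $\omega$. Automatic words are of this form by Cobham's theorem [AS, Chapter 6], and so are fixed points of primitive morphisms.

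**Theorem 2.1** (Pansiot [Pa]). *Let $\omega$ be an aperiodic fixed point of a morphism $\tau$ such that $|\tau^k(b)|\to\infty$ for every letter. If $\tau$ is not quasi-uniform, then $p_\omega(n)\gg n\log\log n$.*

Let $\tau$ be quasi-uniform. After replacing it by a power, we may assume that the minimal nonempty $\tau$-stable subalphabets $\mathcal B_1,\dots,\mathcal B_q$ carry primitive morphisms, and that every $\tau(b)$ contains a letter from one of them. We call these subalphabets *types*. Each letter of a type occurs infinitely often in $\omega$.

Let $\lambda_c,\mu_c>0$ be the entries of the Perron–Frobenius vectors of type $j$, normalized so that
$$\beta^{-n}|\tau^n(c)|_b\to\lambda_c\mu_b\quad(b,c\in\mathcal B_j),\qquad \sum_{b\in\mathcal B_j}\mu_b=1 .$$
For any word $W$, the sequence $\beta^{-n}\sum_{c\in\mathcal B_j}\lambda_c|\tau^n(W)|_c$ is nondecreasing and bounded. Call its limit $\theta_j(W)$. It is additive in $W$, and $\theta_j(c)=\lambda_c$ for $c\in\mathcal B_j$.

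Each letter of $\tau^n(W)$ outside the types increases the sum of these $q$ sequences by $\gg\beta^{-n}$ at the next step. Hence $\tau^n(W)$ has only $o(\beta^n)$ letters outside the types.

### 2.2. Tame powers

**Definition 2.2.** For a nonempty word $U$, let $\mathcal R(U)$ be the set of $j\ge1$ such that some occurrence of $U^j$ in $\mathbf a$ is neither preceded nor followed by $U$. The word $\mathbf a$ has *tame powers* if $\#\mathcal R(U)$ is bounded independently of $U$.

A recurrent word is *dendric* if, for each factor $W$, the bipartite graph with an edge $(x,y)$ for each factor $xWy$ is a tree. Such a word has affine complexity. Sturmian words, Arnoux–Rauzy words and codings of regular interval exchanges are dendric [Be, DP].

**Lemma 2.3.** *Dendric words have tame powers.*

*Proof.* Fix $U$. Consider the factors $xWy$ of $\mathbf a$ in which $W$ is a factor of $U^\infty$, $|W|\ge2|U|$, and both letters $x,y$ break the period. The first $|U|$ letters of $W$ have two left extensions, and the last $|U|$ letters have two right extensions. As the complexity is affine, there are boundedly many choices for the first and the last $|U|+1$ letters of $xWy$.

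Fix such a choice. If three different words $W$ occurred, the shortest would be a proper prefix, a proper suffix and an interior factor of the longest. Its graph would then contain a cycle of length four. So $|W|$ takes boundedly many values. Every $j\ge2$ in $\mathcal R(U)$ lies within $2$ of one of the numbers $|W|/|U|$, except for those coming from a repetition at the beginning of $\mathbf a$. ∎

## 3. Toolbox

### 3.1. Continued fractions

Let $G$ be the algebraic group of $2\times2$ matrices of determinant $\pm1$. The norm of a vector or matrix is the largest absolute value of its entries. Put $M(a)=\begin{pmatrix}0&1\\1&a\end{pmatrix}$ and extend $M$ multiplicatively to words, so that
$$M(a_1\cdots a_n)=\begin{pmatrix}A_{n-1}&A_n\\B_{n-1}&B_n\end{pmatrix}.$$

We use the following standard facts, whose proofs do not depend on the parity of $p$; see [Br] and [CCMT, Section 3].

- The entry $B_n$ is strictly the largest, and $|B_n|_p=|a_1\cdots a_n|_p\ge p^n$.
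- We have $|B_n\alpha-A_n|_p=|B_{n+1}|_p^{-1}$.
- Every word on $\{a\in\operatorname{Im}s:|a|_p>1\}$ is the expansion of its value. In particular, distinct words have distinct values.

The vector $(1,-\alpha)M(a_1\cdots a_n)$ is proportional to $(1,-[0,a_{n+1},a_{n+2},\dots]_s)$. So for aperiodic $\mathbf a$, no two of these vectors are proportional.

### 3.2. Matrices over valued fields

Let $K$ be a field with a non-archimedean absolute value, and let $\alpha\in K$ with $|\alpha|\le1$. For $g\in G(K)$ put
$$\ell(g)=\log\|g\|,\qquad u(g)=\log\|(1,-\alpha)g\|.$$
Then $\ell$ is subadditive, $\ell(g^{-1})=\ell(g)$, and $|u|\le\ell$.

**Lemma 3.1.**

1. *If $\ell(gh)=\ell(g)+\ell(h)$ and $\ell(gh)-u(gh)\ge2\ell(g)$, then $u(g)=-\ell(g)$.*
2. *If $\ell(g_i)>\eta$ and $\ell(g_ig_{i+1})\ge\ell(g_i)+\ell(g_{i+1})-\eta$ for all $i$, then $\ell(g_1\cdots g_n)\ge\sum\ell(g_i)-n\eta$.*

*Proof.* Put $\psi=(1,-\alpha)g$ and $r=(0,1)g$. For a column $c$ of $h$ we have $(rc)\psi-(\psi c)r=\pm(c_2,-c_1)$. Since $\|gh\|=\max(\|\psi h\|,\|rh\|)$, this gives
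$$\|gh\|\,\|\psi\|\le\max(\|\psi h\|\,\|g\|,\|h\|),$$
and (1) follows.

For (2), recall that $G(K)$ acts on a real tree, with a base point $o$ such that $d(o,go)=2\ell(g)$. The path through $o,g_1o,g_1g_2o,\dots$ consists of segments longer than $2\eta$, and consecutive segments overlap in length at most $\eta$. Deleting the overlaps leaves a geodesic. ∎

### 3.3. Growth along a morphism

Let $\tau,\omega$ be as in Section 2.1 and let $Y:\mathcal B^*\to G(K)$ be a morphism. Write $\ell(W)$ and $u(W)$ for $\ell(Y(W))$ and $u(Y(W))$. Put
$$H=\max_b\ell(b),\qquad \ell_k(W)=\beta^{-k}\ell(\tau^kW),$$
$$L_j=\lim_{k\to\infty}\sum_{c\in\mathcal B_j}\mu_c\ell_k(c),\qquad \Lambda(W)=\sum_j\theta_j(W)L_j .$$

**Lemma 3.2.** *The limits $L_j$ exist. There are nonempty words $W_j\in\mathcal B_j^*$ and numbers $\varepsilon_k\to0$, depending only on $\tau$, such that:*

1. *$\big|\beta^{-k}\log^+|\operatorname{tr}Y(\tau^kW_j)|-\theta_j(W_j)L_j\big|\le\varepsilon_kH$;*
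2. *$\limsup\ell_k(W)\le\Lambda(W)$ for every word $W$;*
3. *if $\ell$ is additive on the factors of $\omega$, then $\ell_k(W)\to\Lambda(W)$ for these factors, and $L_j=\sum_{c\in\mathcal B_j}\mu_c\ell(c)$.*

*Proof.* We may assume $H=1$. Fix $j$, and call *legal* the factors of the words $\tau^n(c)$ with $c\in\mathcal B_j$. Put
$$\bar\ell_k=\sum_{c\in\mathcal B_j}\mu_c\ell_k(c),\qquad d_k(W)=\sum_b|W|_b\,\ell_k(b)-\ell_k(W).$$
The defect $d_k$ is nonnegative and does not increase on passing to a factor. Moreover
$$\bar\ell_k-\bar\ell_{k+n}=\beta^{-n}\sum_{c\in\mathcal B_j}\mu_c\,d_k(\tau^nc).\tag{3.1}$$
So $\bar\ell_k\in[0,1]$ decreases to $L_j$. We show that the convergence is uniform in $K$ and $Y$.

Choose $h$ such that every $\tau^h(c)$, $c\in\mathcal B_j$, contains all legal words of length two. Given $\eta>0$, there is $k\le2h/\eta$ with $\bar\ell_k-\bar\ell_{k+2h}\le\eta$. By (3.1),
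$$\ell_{k+h}(c)\ge\beta^{-h}\bar\ell_k-O(\eta),\qquad d_{k+h}(bc)=O(\eta)\ \text{ for legal }bc.$$
Either $\bar\ell_k=O(\eta)$, or Lemma 3.1(2) gives $d_{k+h}(W)=O(\eta|W|)$ for all legal $W$. In both cases $\bar\ell_{k+h}-L_j=O(\eta)$, by (3.1) again. This proves uniformity.

By (3.1), $d_k(W)\to0$ uniformly for each legal $W$. For $c\in\mathcal B_j$ and fixed $n$ we get
$$\ell_{k+n}(c)=\beta^{-n}\sum_b|\tau^nc|_b\,\ell_k(b)+o(1).$$
Taking $n$ large shows that $\ell_k(c)\to\lambda_cL_j$ uniformly. Hence $\ell_k(W)\to\theta_j(W)L_j$ uniformly for each legal $W$.

Choose a legal word $cW'c$ and put $W_j=cW'$. By the Cayley–Hamilton theorem,
$$Y(\tau^k(cW'c))=\operatorname{tr}Y(\tau^kW_j)\cdot Y(\tau^kc)\pm Y(\tau^kW')^{-1}.$$
Comparing norms, either $L_j=o(1)$, or $\beta^{-k}\log|\operatorname{tr}Y(\tau^kW_j)|\ge\theta_j(W_j)L_j-o(1)$. The upper bound for the trace is clear, so (1) holds.

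Finally, $\ell_{k+n}(W)\le\beta^{-n}\sum_b|\tau^nW|_b\,\ell_k(b)$, with equality in the additive case. Let $k\to\infty$ and then $n\to\infty$. The letters outside the types contribute nothing, and (2) and (3) follow. ∎

## 4. The main results and some applications

Theorem 1.3 is the combination of the following two statements. In both, $\alpha=[0,a_1,a_2,\dots]_s$ and $\mathbf a$ is aperiodic.

**Theorem 4.1.** *If $\mathbf a$ is quasi-uniformly morphic, then $\alpha$ is rational or transcendental.*

**Theorem 4.2.** *If $\alpha$ is algebraic, $\liminf p_{\mathbf a}(n)/n<\infty$ and $\mathbf a$ has tame powers, then $\mathbf a$ is quasi-uniformly morphic.*

### 4.1. Proof of Corollary 1.4

A rational number has a finite Browkin expansion [Br], and a finite or ultimately periodic Ruban expansion [La]. So the rational alternative in Theorem 1.3 does not occur. ∎

### 4.2. Proof of Proposition 1.5

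Write $|\alpha|_p=p^{-h}$. Put $b=p^{-h-1}$, $\gamma_1=1/\alpha$ and $n_i=r^i$, where $r$ is a large even integer.

Suppose that $\gamma_i$ has been constructed. The numbers $[0,b,\dots,b,\gamma]$, with $n_i$ copies of $b$ and $\gamma\in p^{-h-i-1}+p\mathbb Z_p$, fill a ball of radius $p^{-O(n_i)}$ in $p\mathbb Z_p$. So there is $x_i\in\mathbb Z[1/p]$ with $0\le x_i\le p^{O(n_i)}$ such that
$$\gamma_i=[x_i,b,\dots,b,\gamma_{i+1}],\qquad \gamma_{i+1}\in p^{-h-i-1}+p\mathbb Z_p .$$

The numbers $b,x_1,x_2,\dots$ have distinct $p$-adic absolute values, all at least $p^h$. Hence they are values of one floor function, for which the word of $\alpha$ is $x_1b^{n_1}x_2b^{n_2}\cdots$. The letter $x_i$ occurs at a position $\asymp n_i$, which gives condition (1). For ♠ and ♣, take $U=b^{n_i/2}$, $V$ empty, and $W$ the prefix ending with $x_i$. Then $|W|\le c|U|$ if $r$ is large. ∎

## 5. A key tool: straight valuations

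Valuations are real-valued and trivial on algebraic numbers. We write $|f|_t=e^{-t(f)}$, and use the subscript $t$ for the quantities of Section 3 attached to a valuation $t$.

Let $\omega$ be an infinite word on $\mathcal B$ and $Y:\mathcal B^*\to G(K)$ a morphism. A valuation $t$ is *straight* (for $\alpha$) if
$$u_t(W)=-\sum_b|W|_b\,\ell_t(b)\qquad\text{for every prefix $W$ of $\omega$.}$$
Since $u_t\ge-\ell_t$, this implies that $\ell_t$ is additive on the factors of $\omega$.

**Lemma 5.1.** *Let $\xi$ be a point of a smooth variety with function field $K$. Suppose that $Y(b)=m_b\widetilde Y(b)$, with $m_b\in K^\times$ and $\widetilde Y(b)$ regular at $\xi$. Suppose that $\widetilde Y(W)$ is nonzero at $\xi$ for every prefix $W$, and that the order of $(1,-\alpha)\widetilde Y(W)$ at $\xi$ tends to infinity with $|W|$. Then $\operatorname{ord}_\xi$ is straight.*

*Proof.* The first assumption says that $\ell$ is additive on the factors of $\omega$. The second says that $\ell(W)-u(W)\to\infty$. Apply Lemma 3.1(1). ∎

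Now let $\alpha=[0,a_1,a_2,\dots]_s$ be algebraic, with $\mathbf a$ on a finite alphabet. Let $\sigma_k$ be morphisms from $\mathcal B^*$ to words on that alphabet, with
$$N_k\le|\sigma_k(b)|\le CN_k,\qquad N_k\to\infty.$$
Fix a non-principal ultrafilter on the indices; "almost all $k$" and limits in $k$ refer to it. Assume that, for each prefix $W$ of $\omega$, the word $\sigma_k(W)$ is a prefix of $\mathbf a$ for almost all $k$.

Put $P_k=(M(\sigma_kb))_{b}\in G^{\mathcal B}(\mathbb Q)$. Let $X$ be the smallest closed subvariety of $G^{\mathcal B}$ containing almost all $P_k$. It is geometrically irreducible and defined over $\mathbb Q$. Let $Y(b)$ be the coordinate matrices on $X$.

**Proposition 5.2.**

1. *The field $\overline{\mathbb Q}(X)$ has a straight divisorial valuation $Z$ with $\ell_Z(b)>0$ for all $b$.*
2. *We have $\sigma_k(\omega)=\mathbf a$ for almost all $k$.*

*Proof.* Let $F=\mathbb Q(\alpha)\subset\mathbb Q_p$. Write $Y(b)=w_b^{-1}\widetilde Y(b)$, where
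$$\widetilde Y(b)=\begin{pmatrix}\delta_b+y_bz_b&y_b\\z_b&1\end{pmatrix},\qquad\delta_b=\pm w_b^2,$$
and put $e_{bc}=(1+z_by_c)^{-1}$. Let $R$ be the $F$-algebra generated by all the $w_b,\delta_b,y_b,z_b,e_{bc}$. Its fraction field is $F(X)$. Let $R_D$ be the span of the monomials of degree at most $D$ in these generators, so that $\dim R_D\asymp D^{d}$ with $d=\dim X$.

At $P_k$, the generators are $p$-adic integers of logarithmic height $O(N_k)$. By Liouville's inequality, $v(f)=\lim v_p(f(P_k))/N_k$ is a valuation of $F(X)$, and for some $C_1\ge1$,
$$0\le v(f)\le C_1D\qquad(0\ne f\in R_D).\tag{5.1}$$
Also $v(w_b)\ge1$.

*Step 1: a series for the continued fraction.* The matrix $\widetilde Y(b)$ acts by $x\mapsto y_b+\delta_bx/(1+z_bx)$. So the tail of the continued fraction starting at $\omega_i$ is formally $y_{\omega_i}+\epsilon_i$, where, with $b=\omega_i$ and $c=\omega_{i+1}$,
$$\epsilon_i=\delta_be_{bc}(y_c+\epsilon_{i+1})\sum_{m\ge0}(-z_be_{bc}\epsilon_{i+1})^m .$$
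This defines power series in the $\delta$'s, with integer polynomial coefficients. By induction on $n$, the part of $\epsilon_i$ of degree $n$ in the $\delta$'s has degree at most $4n-2$ in the other variables.

Write $y_{\omega_0}+\epsilon_0=\sum_{n\ge0}\varphi_n$, with $\varphi_n$ homogeneous of degree $n$ in the $\delta$'s. Put $S_m=\sum_{n<m}\varphi_n-\alpha$.

Let $W_m$ be the prefix of $\omega$ of length $m$. Modulo the $\delta$'s, the entry $\widetilde Y(W_m)_{22}$ is a product of the units $1+z_by_c$. In any local ring over $R$ whose maximal ideal contains the $\delta$'s, we have
$$\widetilde Y(W_m)_{12}/\widetilde Y(W_m)_{22}-\alpha\equiv S_m\pmod{(\delta_b:b\in\mathcal B)^m}.\tag{5.2}$$
For almost all $k$, the quotient on the left takes at $P_k$ the value of a convergent of $\alpha$ of index at least $mN_k$. Hence $v(S_m)\ge2m$.

*Step 2: the series vanishes identically.* Let $V\to\operatorname{Spec}R$ be a resolution of singularities and let $\xi$ be the centre of $v$ on $V$. There is $c\in(0,1]$ such that $v\ge c\operatorname{ord}_\xi$ on $R$. We claim that
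$$\operatorname{ord}_\xi S_m\ge m\quad\text{for all }m.\tag{5.3}$$

Suppose not. Since $\operatorname{ord}_\xi\varphi_n\ge n$, there is $m_0$ such that $\operatorname{ord}_\xi S_m=m_0$ for all $m>m_0$. Put
$$I_m=\{f\in R:\operatorname{ord}_\xi f\ge m\},\qquad \mathcal F_D=\sum_{n\ge0}(R_{D+5n}\cap I_n),$$
and $h(D,m)=\dim\mathcal F_D/(\mathcal F_D\cap I_m)$. Then $S_m\in\mathcal F_1$, $\mathcal F_1\mathcal F_{D-1}\subset\mathcal F_D$, and $h(D,m)\le\dim R_{D+5m}$.

Take $m=(m_0+1)D$. Multiplication by $S_m$ embeds $\mathcal F_{D-1}/(\mathcal F_{D-1}\cap I_{m-m_0})$ into $\mathcal F_D/(\mathcal F_D\cap I_m)$. All elements of $S_mR+I_m$ have $v\ge cD$. By (5.1), the space $R_{\lfloor cD/2C_1\rfloor}$ therefore embeds into the cokernel. Thus
$$h(D,(m_0+1)D)-h(D-1,(m_0+1)(D-1))\gg D^d .$$
Summing gives $h(D,(m_0+1)D)\gg D^{d+1}$, whereas this number is $O(D^d)$. This proves (5.3).

*Step 3: proof of (1).* By (5.2) and (5.3), the second entry of $(1,-\alpha)\widetilde Y(W_m)$ has order at least $m$ at $\xi$. So has the first entry, because $\det\widetilde Y(W_m)$ has order at least $m$ and $\widetilde Y(W_m)_{22}$ is a unit. By Lemma 5.1, $\operatorname{ord}_\xi$ is straight. Any extension of it to $\overline{\mathbb Q}(X)$ is as required.

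*Step 4: proof of (2).* Almost all $P_k$ lift to $V(\mathbb Q_p)$. By properness they converge to a point $P\in V(\mathbb Q_p)$. Functions regular at $P$ have $v\ge0$, and those with $v>0$ vanish at $P$. So $P$ lies in the closure of $\xi$. The order of vanishing is upper semicontinuous on a smooth variety, so $S_m$ vanishes to order at least $m$ at $P$.

On a small polydisc around $P$, the generators of $R$ have Gauss norm at most $1$, and the $\delta_b$ have Gauss norm less than $1$. There the $S_m$ converge to an analytic function with zero Taylor series. Almost all $P_k$ lie in this polydisc, and for these $k$ we get $[0,\sigma_k(\omega)]_s=\alpha$. Uniqueness of the expansion gives (2). ∎

## 6. Proof of Theorem 4.1

Write $\mathbf a=\sigma(\omega)$, with $\omega=\tau(\omega)$ and $\tau$ quasi-uniform. Assume for a contradiction that $\alpha$ is algebraic and has a conjugate $\alpha'\ne\alpha$.

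### 6.1. An invariant variety

Let $P_k=(M(\sigma\tau^kb))_b$. The endomorphism $\Phi:(Y(b))_b\mapsto(Y(\tau b))_b$ of $G^{\mathcal B}$ sends $P_k$ to $P_{k+1}$. The Zariski closure of $\{P_k:k\ge k_0\}$ is independent of $k_0$ for large $k_0$, and $\Phi$ permutes its irreducible components dominantly.

Fix a component $X$. Choose an ultrafilter for which $X$ is the variety of Proposition 5.2, with $\sigma_k=\sigma\tau^k$. Then replace $\tau$ by a power, so that Section 2.1 applies and $\Phi:X\to X$ is dominant.

Put $K=\overline{\mathbb Q}(X)$ and $\phi=\Phi^*$, so that $\phi(Y(W))=Y(\tau W)$. Put $\psi(W)=(1,-\alpha)Y(W)$. Evaluation at a point $P_k\in X$ shows that
$$\det(\psi(W),\psi(W'))\ne0\quad\text{for distinct prefixes $W,W'$ of $\omega$.}\tag{6.1}$$

Let $\mathcal X_j$ be the set of entries of the matrices $Y(c)$, $c\in\mathcal B_j$, and let $\mathcal X_*$ be the set of entries of all the $Y(b)$. For a set $Q$ of types, let $K_0$ be the algebraic closure in $K$ of $\overline{\mathbb Q}(\mathcal X_j:j\notin Q)$.

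Call $Q$ *admissible* if it is nonempty and $K$ has a straight divisorial valuation $Z$, trivial on $K_0$, with $L_j(Z)>0$ for all $j\in Q$. The set of all types is admissible, by Proposition 5.2(1) and Lemma 3.2(3).

Fix a minimal admissible set $Q$ and a corresponding $Z$. The field $K_0$ is stable under $\phi$ and under $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. Conjugating $Z$ gives a valuation $Z'$, trivial on $K_0$ and straight for $\alpha'$, with $\ell_{Z'}=\ell_Z$. Put
$$d=\operatorname{trdeg}(K/K_0),\qquad\mathcal O=K_0[\mathcal X_*],\qquad L=\sum_{j\in Q}L_j .$$
On valuations trivial on $K_0$ we have $L_j=0$ for $j\notin Q$.

### 6.2. Divisors at infinity

A *boundary divisor* is a divisorial valuation $E$ of $K/K_0$ with $H(E)>0$. We regard $H$, $L_j$ and $\Lambda(W)$ as functions on the set of boundary divisors.

A *model* is a smooth projective $K_0$-variety $V$ with function field $K$ on which $(1:\mathcal X_*)$ is a morphism, $Z$ and $Z'$ appear, and the union $\partial V$ of the boundary divisors has simple normal crossings. Models are geometrically irreducible.

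A function $\chi$ on boundary divisors gives a divisor $\chi_V=\sum\chi(E)E$ on each model. We say that $\chi$ is *determined on $V$* if $\chi_{V'}$ is the pullback of $\chi_V$ for every model $V'\to V$. The function $H$ is determined and nef on every model.

A *polarization* is an ample class $\Theta$ on some model, pulled back to the models above it. We write $\deg D=D\cdot\Theta^{d-1}$, and abbreviate $D\cdot D'\cdot\Theta^{d-2}$ to $D\cdot D'$. If $d=1$ we set $D\cdot D'=0$. The Hodge index theorem gives three facts:

- The form $D\cdot D'$ has at most one positive direction.
- Pushing forward between models above the polarized one does not decrease $D^2$, since exceptional divisors have degree zero.
- Where $\Theta$ is ample, $\deg D=0$ and $D^2\ge0$ imply that $D$ is numerically trivial, written $D\equiv0$.

Let $\mathcal S$ be the closure, for pointwise convergence, of the set of functions $E\mapsto r\log\max_i|f_i|_E$. Here $r>0$ is rational and $(f_i)$ is a finite family in $\mathcal O\setminus\{0\}$. Define $\mathcal P\subset\mathcal S$ in the same way, using only families that generate the unit ideal. Both are convex cones stable under maxima, and $\chi^+=\max(\chi,0)\in\mathcal P$ for $\chi\in\mathcal S$.

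On a suitable model, the divisor $\sum_E\log\max_i|f_i|_E\cdot E$, summed over all prime divisors, is base point free. Its coefficients outside the boundary are at most $0$, and they vanish if the $f_i$ generate the unit ideal. Pushing forward and taking limits, we get
$$\deg\chi_V\ge0,\quad\chi_V\cdot E\ge0\quad(\chi\in\mathcal S,\ E\subset\partial V),\qquad\chi_V^2\ge0\quad(\chi\in\mathcal P).\tag{6.2}$$

From now on, limits in $k$ are taken along a fixed non-principal ultrafilter. For $f\in K^\times$ put $\hat f(E)=\lim\beta^{-k}\log|\phi^kf|_E$. For $f\in\mathcal O$ the terms are bounded above by $C_fH$, and hence bounded below at each $E$, by the first inequality in (6.2). So $\hat f$ is finite, and $\hat f\in\mathcal S$ for $f\in\mathcal O\setminus\{0\}$.

Similarly, $\hat\ell_W=\lim\ell_k(W)$ and $\hat u_W=\lim\beta^{-k}u(\tau^kW)$ belong to $\mathcal P$. By Lemma 3.2, for every prefix $W$,
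$$|\hat u_W|\le\hat\ell_W\le\Lambda(W)\le C_WL,\qquad-\hat u_W(Z)=\hat\ell_W(Z)=\Lambda_Z(W).\tag{6.3}$$

By Lemma 3.2(1), for $j\in Q$ and $\eta>0$ there is a function $T_j=r\log^+|f|$, with $r$ rational and $f\in\mathcal O$, such that $|T_j-L_j|\le\eta H$. We call $T_j$ an *approximant*, and put $T=\sum_{j\in Q}T_j$.

On a model where $T_j$ is determined, it is a multiple of a fibre of $f:V\to\mathbb P^1$. So it is nef, $T_j\cdot E=0$ for every $E$ in its support, and $T_j^2=0$. As $\eta\to0$, the number $T^2$ has a limit $L^2\ge0$, which depends on the polarization.

**Lemma 6.1.** *Let $\nu=L_j$ with $j\in Q$, or let $\nu=L$ and assume that $L^2=0$ for every polarization. If $\chi\in\mathcal P$ and $\chi\le C\nu$, then there is $\kappa\ge0$ such that $\chi_V\equiv\kappa\nu_V$ on every model.*

*Proof.* Fix $V$ and an ample class on it. Choose $\kappa\ge0$ with $\deg(\chi-\kappa\nu)_V=0$. Let $T'$ be $T_j$ or $T$, according to the case, and let $V'\to V$ be a model on which $T'$ is determined.

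As $T'$ is nef, $\chi_{V'}\cdot T'\le CT'^2+O(\eta)=o(1)$ when $\eta\to0$. By (6.2), $(\chi_{V'}-\kappa T')^2\ge-o(1)$. Pushing forward and letting $\eta\to0$ gives $(\chi-\kappa\nu)_V^2\ge0$. Hence $\chi_V\equiv\kappa\nu_V$. The number $\kappa$ does not depend on $V$, since pushforward preserves numerical equivalence and $\nu_V\not\equiv0$. ∎

The proof now splits into two cases. The first contradicts (6.1) or the Riemann–Hurwitz formula. The second contradicts the minimality of $Q$.

### 6.3. Case (1): $L^2=0$ for every polarization

Let $\mathcal E$ be the space of differences of functions in $\mathcal P$ that are bounded above by a multiple of $L$. It is stable under maxima and contains $L$ and every $\hat u_W$. By Lemma 6.1, each element is numerically a multiple of $L$.

A function that is numerically trivial on all models is determined on each of them, because a numerically trivial exceptional divisor is zero. So $\mathcal E$ is finite-dimensional. Fix a model $V$ with an ample class.

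*We claim that $\dim\mathcal E\le2$.* Suppose not. We use the following theorem of Totaro [To, Theorem 2.1].

> On a smooth complex projective variety, consider at least three pairwise disjoint, connected, nonzero effective divisors with proportional classes in $H^2(\cdot,\mathbb Q)$. Then there is a morphism onto a smooth curve such that each of them is a positive rational multiple of a fibre.

As a finite-dimensional vector lattice of functions, $\mathcal E$ has a basis $D_1,D_2,D_3,\dots$ of nonnegative functions with disjoint supports. Normalize them so that $D_i\equiv L$. Their differences are then determined on $V$.

The divisors $(D_i)_V$ are pairwise disjoint. Indeed, suppose that a component of $(D_1)_V$ meets a component of $(D_2)_V$. On an exceptional divisor of the blow-up of their intersection, both $D_1-D_3$ and $D_2-D_3$ are positive. This is impossible, as $D_1$ and $D_2$ have disjoint supports. It follows that each $D_i=(D_i-D_{i'})^+$ is determined on $V$, and so is $L$.

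Embed $K_0$ in $\mathbb C$. Let $V_k$ be the complex variety obtained from $V$ by composing this embedding with $\phi^k$. Let $\Delta$ be the part of $D_1$ on one connected component of its support in $V_k$. Then
$$\Delta^2=\Delta\cdot D_1=\Delta\cdot D_2=0,\qquad D_2^2=D_1\cdot D_2=0.$$
By the Hodge index theorem, $\Delta$ is numerically proportional to $L$. The same holds for the components of every $D_i$. After scaling, equality of their classes is a rational linear condition on the coefficients, so we may perturb the coefficients to rational ones. Totaro's theorem gives a morphism $\pi_k:V_k\to B_k$ onto a curve, such that at least three fibres lie in the boundary and $L$ is supported on fibres.

The map $\phi^k$ defines a dominant rational map $\Phi_k:V_0\dashrightarrow V_k$. Since $\phi(\mathcal O)\subset\mathcal O$, it sends points outside the boundary to points outside the boundary. The pullback of $L$ has coefficient $L(Z\circ\phi^k)=\beta^kL(Z)$ along $Z$. So the pullback of some fibre of $\pi_k$ has multiplicity $\gg\beta^k$ along a component of $Z$.

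Restrict $\pi_k\circ\Phi_k$ to a general complete intersection curve $\Gamma\subset V_0$ of a fixed class. We get a map $\Gamma\to B_k$ of degree $\gg\beta^k$ under which three points have all their preimages in $\partial V$. The Riemann–Hurwitz formula bounds this degree by $2g(\Gamma)-2+\#(\Gamma\cap\partial V)$, which does not depend on $k$. This contradiction proves the claim.

Now let $W$ be a prefix with $\Lambda_Z(W)>0$, and define $\hat u'_W$ using $\alpha'$ in place of $\alpha$. The vectors $(1,-\alpha)$ and $(1,-\alpha')$ form a basis, so $\max(\hat u_W,\hat u'_W)=\hat\ell_W$. By (6.3), at the pair $(Z,Z')$ the function $\hat u_W$ takes the values $(-\Lambda_Z(W),\Lambda_Z(W))$, and $\hat u'_W$ takes the opposite values. The function $L$ takes two equal positive values.

By the claim, evaluation at $(Z,Z')$ is therefore injective on $\mathcal E$. Hence $\hat u_W+\hat u'_W=0$. By (6.2), this forces $\deg(\hat u_W)_V=0$.

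Choose a letter $c$ of a type in $Q$, and long distinct prefixes $Wc$ and $W'c$ of $\omega$. By (6.1),
$$g=\det(\psi(W),\psi(W'))=\pm\det(\psi(Wc),\psi(W'c))$$
is a nonzero element of $\mathcal O$. The first expression gives $\hat g\le\hat u_W+\hat u_{W'}$. The second, with (6.3), gives
$$\hat g(Z)\le\hat u_W(Z)+\hat u_{W'}(Z)-2\Lambda_Z(c).$$
Thus $\deg\hat g_V<0$, contradicting (6.2).

### 6.4. Case (2): $L^2>0$ for some polarization

Fix such a polarization, and put $L_*=L$. We look for straight valuations at which some $L_j$ is very small compared with $L$. To pass to a limit, we also need to control Jacobians.

For $j\in Q\cup\{*\}$, choose a transcendence basis $(x_i)\subset\mathcal X_j$ of $K_0(\mathcal X_j)$ over $K_0$. This field is $\phi$-stable and has finite transcendence degree over $\overline{\mathbb Q}$. So it is algebraic over its image under $\phi^k$, and $(\phi^kx_i)$ is again a transcendence basis. Put
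$$J_j(E)=\lim\beta^{-k}\log\big|\det(\partial\phi^kx_i/\partial x_l)\big|_E .$$

For a divisorial valuation $E$ and a $K_0$-derivation $\partial$ of $K$, we have $|\partial f|_E\le C_{E,\partial}|f|_E$ for all $f$. With Lemma 3.2(2), this gives $J_j\le C_0L_j$ for a constant $C_0$. A fixed element of $\mathcal O$ clears the denominators of all these determinants. As for $\hat f$, it follows that $J_j$ is finite and belongs to $\mathcal S$.

Choose $N>0$ such that $J_j(Z)+NL_j(Z)\ge2$ for all $j\in Q\cup\{*\}$.

**Lemma 6.2.** *For every small rational $\delta>0$, there is a boundary divisor $E$ with $L(E)>0$ such that:*

1. *$-\hat u_W(E)=\hat\ell_W(E)=\Lambda_E(W)$ for every prefix $W$;*
2. *$\min_{j\in Q}L_j(E)\le3\delta L(E)$;*
3. *$J_j(E)\ge-NL_j(E)$ for $j\in Q\cup\{*\}$.*

*Proof.* Let $\varepsilon>0$ be rational and small in terms of $\delta$. Choose approximants with $|T_j-L_j|\le\varepsilon H/4q$, and put
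$$\rho=\min_{j\in Q}(T_j-\delta T)-\varepsilon H .$$
Then $\rho(Z)>0$. Take a model $V$, above the polarized one, on which $T_j$, $(T_j-\varepsilon H/2)^+$, $\rho$ and $\rho^+$ are determined.

Call two distinct components $E,E'$ of $\partial V$ adjacent if $E\cdot E'>0$. Let $\Sigma$ be the connected component of $Z$ in $\{\rho>0\}$. Let $\partial\Sigma$ be the set of its neighbours outside $\Sigma$, and put $\overline\Sigma=\Sigma\cup\partial\Sigma$. The divisors $\rho^+_V$ and $(-\rho)^+_V$ are disjoint, so $\rho=0$ on $\partial\Sigma$. In particular $T_j\ge\varepsilon H$ on $\overline\Sigma$.

*Step 1: we have $(L_j)_V\cdot E=0$ for $E\in\overline\Sigma$ and $j\in Q$.* Since $(T_j-\varepsilon H/2)^+$ is determined on $V$ and positive at $E$, we have $L_j>\varepsilon H/4$ at every boundary divisor with centre in $E$. Let $T'_j$ be a finer approximant, determined on a model $\pi:V'\to V$. Then $\pi^*E$ lies in the support of $T'_j$, so $(T'_j)_V\cdot E=T'_j\cdot\pi^*E=0$. Now let $T'_j\to L_j$.

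*Step 2: property (1), and property (3) for $j\in Q$, hold on all of $\overline\Sigma$.* Call $\chi$ *superharmonic* if $\chi_V\cdot E\le0$ for all $E\in\overline\Sigma$. If also $\chi\ge0$, then
$$\chi(E')\,E'\cdot E\le-\chi(E)\,E^2$$
for adjacent $E,E'\in\overline\Sigma$. By connectedness, the values of $\chi$ on $\overline\Sigma$ are comparable to each other, with constants depending only on $V$ and $\Sigma$.

By Step 1, (6.2) and (6.3), the functions $\Lambda(W)-\hat\ell_W$ and $\Lambda(W)-\hat u_W$ are nonnegative and superharmonic. The first vanishes at $Z$, hence on $\overline\Sigma$. The second tends to infinity with $|W|$ at $Z$, hence on $\overline\Sigma$. For $E\in\overline\Sigma$, apply Lemma 3.1(1) to the valuation $f\mapsto-\hat f(E)$. This gives (1).

For $j\in Q$ put $\chi=J_j+NL_j$. By Lemma 6.1, $\chi^+$ is numerically a multiple of $L_j$. So $\chi^+-\chi$ is nonnegative and superharmonic. It vanishes at $Z$, hence on $\overline\Sigma$. This gives (3) for $j\in Q$.

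*Step 3: choice of $E$.* Put
$$N'=N+(C_0+N)/\delta,\qquad\chi=J_*+NT-N'\varepsilon H .$$
Suppose that $\chi(E)>0$ for some $E\in\partial\Sigma$. Since $J_*\le C_0L$ and $|T-L|\le\varepsilon H/4$, we get $\varepsilon H(E)<\delta L(E)$ and $J_*(E)\ge-NL(E)$. As $\rho(E)=0$, we also get (2). So $E$ is as required.

It remains to exclude the possibility that $\chi\le0$ on $\partial\Sigma$. In that case put $D=\sum_{E\in\Sigma}\chi^+(E)E$. For $E$ in the support of $D$, the divisor $D-\chi_V$ has coefficient zero at $E$ and nonnegative coefficients at its neighbours. By (6.2),
$$D\cdot E\ge\chi_V\cdot E\ge-N'\varepsilon\,H\cdot E .$$
Moreover $0\le D\le CH$, with $C$ independent of $\varepsilon$. Hence $D^2\ge-O(\varepsilon)$.

On the other hand, $D\cdot T=0$, because $\Sigma$ lies in the support of every $T_j$. For small $\varepsilon$ we have $T^2\ge L^2/2$, and also $\chi(Z)\ge1$, so that $\deg D\ge\deg Z>0$. The intersection form is negative semidefinite on $T^\perp$. The Cauchy–Schwarz inequality, applied to $D$ and the projection of $\Theta$ to $T^\perp$, gives
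$$(\deg Z)^2\le(\deg D)^2\le\Big(\frac{(\deg T)^2}{T^2}-\Theta^d\Big)(-D^2)=O(\varepsilon).$$
This is false for small $\varepsilon$. ∎

Let $E_n$ be given by Lemma 6.2 for a sequence $\delta_n\to0$. Passing to a subsequence, assume that $L_j(E_n)/L(E_n)\to l_j$. By (2), the set $Q_0=\{j\in Q:l_j=0\}$ is nonempty. It differs from $Q$, because $\sum l_j=1$.

Define valuations of $K$, trivial on $K_0$, by
$$t_n(f)=-\hat f(E_n)/L(E_n).$$
By (1) they are straight, with $\ell_{t_n}(b)=\Lambda_{E_n}(b)/L(E_n)$. Let $t=\lim t_n$ along an ultrafilter. The next lemma is an inequality of Izumi type for $t$.

**Lemma 6.3.** *The limit $t$ is a valuation of $K$, and it is trivial on $K_1=K_0(\mathcal X_j:j\in Q_0)$. If $\xi$ is its centre on a model $V$, then $t\le C\operatorname{ord}_\xi$ on the local ring of $\xi$.*

*Proof.* We treat $I=\{*\}$ and $I=Q_0$ together. Put $\mathcal X=\bigcup_{j\in I}\mathcal X_j$ and $K'=K_0(\mathcal X)$. Let $c_n=C'\max_{j\in I}L_j(E_n)/L(E_n)$, for a large constant $C'$. Then $|x|_{t_n}\le e^{c_n}$ for $x\in\mathcal X$. We claim that
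$$|\partial f|_{t_n}\le e^{c_n}|f|_{t_n}\max_{x\in\mathcal X}|\partial x|_{t_n}\tag{6.4}$$
for all $f\in K'$ and all $K_0$-derivations $\partial$ of $K'$.

The map $\phi^k$ preserves transcendence bases of $K'/K_0$. So there is a $K_0$-derivation $\partial_k$ of $K'$ with $\partial_k\phi^k=\phi^k\partial$. Write $E=E_n$. Expressing $\partial_k$ in a fixed basis of derivations gives
$$|\phi^k\partial f|_E=|\partial_k\phi^kf|_E\le C_E\,|\phi^kf|_E\max_{x\in\mathcal X}|\partial_kx|_E,$$
with $C_E$ independent of $k$.

For $j\in I$ and the basis $(x_i)$ of $K_0(\mathcal X_j)$ chosen above, we have
$$\phi^k\partial x_i=\sum_l\frac{\partial\phi^kx_i}{\partial x_l}\,\partial_kx_l .$$
Cramer's rule and Lemma 6.2(3) give
$$\max_{x\in\mathcal X_j}|\partial_kx|_E\le\exp\big(\beta^k(C'L_j(E)+o(1))\big)\max_{x\in\mathcal X_j}|\phi^k\partial x|_E .$$
Taking logarithms, dividing by $\beta^kL(E)$ and passing to the limit proves (6.4).

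Now take a smooth projective variety with function field $K'$ on which $(1:\mathcal X)$ is a morphism. Cover it by finitely many affine charts $\operatorname{Spec}R$, on each of which $1$ and $\mathcal X$ lie in $x_0R$ for some $x_0\in\mathcal X\cup\{1\}$. One chart contains the centre of $t_n$ for almost all $n$.

For a $K_0$-derivation $\partial$ of $R$ and $x\in\mathcal X$, we have $\partial x\in x_0^2R$. So (6.4) gives $t_n(\partial f)\ge t_n(f)-3c_n$. With $c=\lim c_n$, the limit $t:R\to[0,\infty]$ satisfies $t(\partial f)\ge t(f)-3c$.

Let $\xi$ be the prime ideal $\{t>0\}$. If $f\in R$ has order $m$ at $\xi$, then some $m$-fold derivative of $f$ lies outside $\xi$, since $R$ is smooth of characteristic zero. Hence $t(f)\le3cm$. For $I=\{*\}$ this proves the first and the last assertions. For $I=Q_0$ we have $c=0$, so $t$ is trivial on $K_1$. ∎

The valuation $t$ is straight, and $\ell_t(c)=\lambda_cl_j$ for $c\in\mathcal B_j$, $j\in Q$. Take a model $V$ that dominates a projective model of $K_1$ and on which each $Y(b)$ defines a morphism to $\mathbb P^3$. Let $\xi$ be the centre of $t$. Write $Y(b)=m_b\widetilde Y(b)$, with $\widetilde Y(b)$ regular and nonzero at $\xi$.

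Let $W$ be a prefix. Since $\ell_t$ is additive, $\widetilde Y(W)$ is nonzero at $\xi$. The vector $(1,-\alpha)\widetilde Y(W)$ has valuation $2\ell_t(W)$, which tends to infinity with $|W|$. By Lemma 6.3, so does its order at $\xi$. By Lemma 5.1, $Z_1=\operatorname{ord}_\xi$ is straight.

As $t$ is trivial on $K_1$, the point $\xi$ lies over the generic point of the model of $K_1$. So $Z_1$ is trivial on $K_1$, and on its algebraic closure in $K$. Finally, $\ell_{Z_1}(b)>0$ exactly when $\det\widetilde Y(b)$ vanishes at $\xi$, that is, when $\ell_t(b)>0$. Hence $L_j(Z_1)>0$ for $j\in Q\setminus Q_0$.

Thus $Q\setminus Q_0$ is admissible, contradicting the minimality of $Q$. This completes the proof of Theorem 4.1. ∎

## 7. Proof of Theorem 4.2

Suppose that $p_{\mathbf a}(n)=O(n)$ along a sequence of $n$. Averaging the increments over $[n/2,n)$ gives an integer $C$ and infinitely many $m$ such that
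$$p_{\mathbf a}(m)\le Cm,\qquad p_{\mathbf a}(m+1)-p_{\mathbf a}(m)\le C .$$
Fix a non-principal ultrafilter on these $m$.

*Step 1: cutting the word.* The Rauzy graph of order $m$ has the factors of length $m$ as vertices and those of length $m+1$ as edges. The word $\mathbf a$ is an infinite path in it. *Mark* an edge if its initial vertex has at least two outgoing edges and the edge, as a word, has no period $\le m/3$.

There are at most $2C$ marked edges. By the theorem of Fine and Wilf, each vertex has at most one unmarked outgoing edge. As $\mathbf a$ is aperiodic, its path uses marked edges infinitely often.

Cut $\mathbf a$ after each occurrence of a marked edge. A *piece* is the path from one such occurrence to the next, both included, or the initial path up to the first one.

The number of pieces is bounded independently of $m$. To see this, fix the first and last edges of a piece. Between them, the piece follows a fixed path of length at most $Cm$ to the initial vertex of the last edge. It then makes $j\ge0$ turns around the unmarked cycle through that vertex, if there is one. Let $U$ be the word read in one turn, so $|U|\le Cm$.

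The factor spelled by the piece is $WU^jx$, with $W$ and the letter $x$ fixed. The edges of the cycle are the factors of length $m+1$ of $U^\infty$, and they are unmarked. So $x$ is not the first letter of $U$. Likewise $W$ is not a suffix of a power of $U$, unless the piece is the initial one. Hence $j+j_0\in\mathcal R(U)$ for $j\ge1$, where $j_0$ is fixed. Tameness leaves boundedly many values of $j$.

Label the pieces by a fixed finite alphabet, using the same letter for the initial piece for every $m$. Let $\omega^{(m)}$ be the resulting coding of $\mathbf a$. Let $\sigma_m(b)$ be the word between the two cuts of the piece $b$; for the initial piece, it is the prefix before the first cut. Put $\omega=\lim\omega^{(m)}$ and discard the letters that do not occur in $\omega$.

*Step 2: the coding is independent of $m$.* We first show that $|\sigma_m(b)|=O(m)$ along the ultrafilter. Otherwise, consider the first letter of $\omega$ for which this fails. Then $\mathbf a$ has a prefix $WU^j$ with $|WU|=O(m)$ and $j|U|/m\to\infty$. The number $[0,WUUU\cdots]_s$ has degree at most $2$ and logarithmic height $O(m)$. It differs from $\alpha$ and lies within $p^{-j|U|}$ of it. This contradicts Liouville's inequality.

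Two occurrences of the same marked edge are more than $m/3$ apart. So any $r=2C+1$ consecutive pieces have total length at least $m/3$. We may therefore apply Proposition 5.2(2) to $\omega$, grouped into blocks of $r$ letters. It gives $\sigma_m(\omega)=\mathbf a$ for almost all $m$.

For almost all $m$, every two-letter factor of $\omega$ occurs in $\omega^{(m)}$. Then $\omega$ describes a path in the Rauzy graph, and this path spells $\mathbf a$. Hence $\omega^{(m)}=\omega$ for almost all $m$.

*Step 3: construction of the morphism.* Fix one such $m$, and let $m'$ be a much larger one. Implied constants may now depend on $m$, but not on $m'$.

Put $n_i=|\sigma_{m'}(\omega_0\cdots\omega_{i-1})|$. Let $c_i$ be the number of $l\ge0$ with $|\sigma_m(\omega_0\cdots\omega_{l-1})|<n_i$. Then
$$c_{i+1}-c_i\ll m',\qquad c_{i+r}-c_i\gg m'.$$
The pieces of order $m$ have bounded length, so each is determined by the letters of $\mathbf a$ within a bounded distance of its starting cut. Consequently the word $\omega_{c_i}\cdots\omega_{c_{i+1}-1}$ depends only on $\omega_i\cdots\omega_{i+r}$.

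To make all images long, put
$$c'_0=0,\qquad c'_i=\big\lfloor(c_i+\dots+c_{i+r-1})/r\big\rfloor\quad(i\ge1).$$
Then $c'_{i+1}-c'_i\asymp m'$. Let $\omega'$ be the word whose $i$-th letter is the block $\omega'_i=\omega_i\cdots\omega_{i+4r}$.

We have $c_i\le c'_i<c'_{i+1}\le c_{i+r}$, and the letter $\omega_0$ occurs only once in $\omega$. So, for large $m'$, the word $\omega'_{c'_i}\cdots\omega'_{c'_{i+1}-1}$ depends only on $\omega'_i$. Thus $\omega'$ is a fixed point of a morphism $\tau_{m'}$ whose images of letters all have length $\asymp m'$.

Let $n$ be the least of these lengths. Every factor of $\omega'$ of length $n$ lies in the image of a two-letter word, so $p_{\omega'}(n)\ll n$. Letting $m'$ vary gives $\liminf p_{\omega'}(n)/n<\infty$.

The word $\mathbf a$ is the image of $\omega'$ under the non-erasing morphism $\omega'_i\mapsto\sigma_m(\omega_i)$. In particular $\omega'$ is aperiodic. By Theorem 2.1, $\tau_{m'}$ is quasi-uniform for large $m'$. So $\mathbf a$ is quasi-uniformly morphic. ∎

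## References

[Ab] M. Abboud, *On the dynamics of endomorphisms of affine surfaces*, arXiv:2311.18381.

[AF] B. Adamczewski, C. Faverjon, *Méthode de Mahler : relations linéaires, transcendance et applications aux nombres automatiques*, Proc. London Math. Soc. 115 (2017).

[AS] J.-P. Allouche, J. Shallit, *Automatic Sequences*, Cambridge University Press, 2003.

[Be] V. Berthé, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, G. Rindone, *Acyclic, connected and tree sets*, Monatsh. Math. 176 (2015).

[BFJ] S. Boucksom, C. Favre, M. Jonsson, *Degree growth of meromorphic surface maps*, Duke Math. J. 141 (2008).

[Br] J. Browkin, *Continued fractions in local fields, I*, Demonstratio Math. 11 (1978).

[Bu] Y. Bugeaud, *Automatic continued fractions are transcendental or quadratic*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[CCMT] L. Capuano, S. Checcoli, M. Mula, L. Terracini, *If a machine did it, it is probably transcendental (even $p$-adically)*, arXiv:2503.16330.

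[DF] N.-B. Dang, C. Favre, *Spectral interpretations of dynamical degrees and applications*, Ann. of Math. 194 (2021).

[DP] F. Durand, D. Perrin, *Dimension Groups and Dynamical Systems*, Cambridge University Press, 2022.

[KM] A. Kalitzin, N. Murru, *Transcendence of $p$-adic continued fractions and a quantitative $p$-adic Roth theorem*, arXiv:2603.10561.

[La] V. Laohakosol, *A characterization of rational numbers by $p$-adic Ruban continued fractions*, J. Austral. Math. Soc. Ser. A 39 (1985).

[Le1] D. Lenz, *Uniform ergodic theorems on subshifts over a finite alphabet*, Ergodic Theory Dynam. Systems 22 (2002).

[Le2] D. Lenz, *Singular spectrum of Lebesgue measure zero for one-dimensional quasicrystals*, Comm. Math. Phys. 227 (2002).

[LMS] I. Longhi, N. Murru, F. M. Saettone, *Heights and transcendence of $p$-adic continued fractions*, arXiv:2302.04017.

[Oo] T. Ooto, *Transcendental $p$-adic continued fractions*, Math. Z. 287 (2017).

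[Pa] J.-J. Pansiot, *Complexité des facteurs des mots infinis engendrés par morphismes itérés*, ICALP 1984, Lecture Notes in Comput. Sci. 172.

[To] B. Totaro, *The topology of smooth divisors and the arithmetic of abelian varieties*, Michigan Math. J. 48 (2000).
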